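\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Failure of the Chain Rule: A Short Proof]{Failure of the Chain Rule for the Divergence:\\ A Short Proof with Three-Valued Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crippa, Gusev, Spirito and Wiedemann showed that, in three dimensions, the divergence of any bounded continuous vector field is the renormalization defect of a bounded density transported by a bounded incompressible field. We give a short, self-contained proof. The density takes only three values, and the construction repeats a single explicit oscillation. The argument applies to every open set and every non-affine renormalization function.
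\end{abstract}

\maketitle

\section{Introduction}

This note concerns the chain rule for the divergence operator in the absence of any differentiability. The underlying question is the following:

\medskip
\noindent\emph{A bounded vector field $v$ and a bounded density $\rho$ are given on a domain $\Omega\subset\R^d$. What do the distributions $\Div v$ and $\Div(\rho v)$ tell us about $\Div(\beta(\rho)v)$, for a nonlinear function $\beta$?}
\medskip

For smooth functions the answer is the identity
\begin{equation}\label{chain}
\Div(\beta(\rho)v)=\beta'(\rho)\Div(\rho v)+\bigl(\beta(\rho)-\rho\beta'(\rho)\bigr)\Div v.
\end{equation}
Its extension to Sobolev fields belongs to the DiPerna--Lions theory of uniqueness for transport equations~\cite{DL}, and fields of bounded variation are studied in~\cite{ADM}. In particular, for such fields the system
\begin{equation}\label{continuity}
\Div v=0\ \text{ in }\Omega,\qquad \Div(\rho v)=0\ \text{ in }\Omega,\qquad v\cdot n=0\ \text{ on }\partial\Omega
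\end{equation}
forces $\Div(\beta(\rho)v)$ to vanish.

Crippa, Gusev, Spirito and Wiedemann~\cite{CGSW} discovered that for merely bounded fields in $\R^3$ one can instead prescribe the \textbf{renormalization defect}
\begin{equation}\label{defect}
\Div(\beta(\rho)v)=f.
\end{equation}
Our purpose is to give a simple proof of their theorem, which we obtain in the following form.

\begin{theorem}\label{mainthm}
Let $d\geq3$, let $\Omega\subset\R^d$ be any open set, and suppose that $\beta:(0,\infty)\to\R$ is not affine. If $f=\Div w$ for a bounded continuous field $w:\Omega\to\R^d$, then \eqref{continuity} and~\eqref{defect} have a distributional solution with $v\in L^\infty(\Omega;\R^d)$ and with a measurable density $\rho:\Omega\to(0,\infty)$ that takes at most three values.
\end{theorem}

\begin{remark}
Such a density is bounded and bounded away from zero. Theorem~1.1 of~\cite{CGSW} is thus the case in which $d=3$, $\Omega$ is a possibly unbounded Lipschitz domain, and $\beta$ is strongly convex. Our hypothesis on $\beta$ is necessary, since for affine $\beta$ the system~\eqref{continuity} implies $f=0$.
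\end{remark}

The restriction on the dimension is also necessary, by the planar chain rule of Bianchini and Gusev~\cite{BG}; see~\cite{DG} for recent work in the plane. In dimension $d\geq3$, Buck and Modena~\cite{BM} prescribe the defect for Sobolev fields, with densities that are allowed to be unbounded and to change sign. For bounded positive densities, the only earlier proof known to us is the one in~\cite{CGSW}, which is also outlined in~\cite[Section~3]{Wie}. It works with the set of triples $(\rho v,v,\beta(\rho)v)$. Matrices near the rank-2 lamination hull of this set are decomposed into laminates, and the resulting Young measures are then realized by nested oscillations.

Let us describe what replaces these steps here. Once the three values of $\rho$ are fixed, $\beta$ enters only through a $3\times3$ linear system. What remains is to find three bounded fields with prescribed divergences, at most one of which is nonzero at each point. We write them as the rows of a matrix. As long as two entries of the matrix are both nonzero, we let them exchange mass, keeping the sum of their absolute values fixed. The exchange involves at most two columns, so it can oscillate in a third coordinate direction. Repeating it leaves at most one nonzero entry. No laminates, hulls, Young measures, coverings or Baire category arguments are needed.

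The proof is still a convex integration, and its general tools are standard. Localizing plane waves through a potential is a device found in~\cite{DLSz,MP,CGSW}. Obtaining strong convergence from rapidly oscillating, almost orthogonal increments is a well-known strategy; see~\cite[Sections~4 and~5]{Sz}. Three density values with suitably chosen weights already occur in the first laminate of~\cite{CGSW} and in the building blocks of~\cite{BM}, and the exchange of mass resembles dependent rounding in combinatorial optimization~\cite{Sri}. The simplification comes from keeping the same three values throughout the construction and from the explicit formula~\eqref{exchange}. None of the cited results is used in the proof.

\section{Preliminaries}\label{prelim}

Let $\Tcal$ be the space of all $\phi\in W^{1,1}_{\mathrm{loc}}(\Omega)$ with $\nabla\phi\in L^1(\Omega)$. We shall solve \eqref{continuity} and~\eqref{defect} in the following sense: for every $\phi\in\Tcal$,
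\begin{equation}\label{weak}
\int_\Omega v\cdot\nabla\phi\,dx=\int_\Omega\rho v\cdot\nabla\phi\,dx=0,\qquad
\int_\Omega\beta(\rho)v\cdot\nabla\phi\,dx=\int_\Omega w\cdot\nabla\phi\,dx.
\end{equation}
Test functions in $C_c^\infty(\Omega)$ give the three equations. Since $\Tcal$ also contains the restriction of every function in $C_c^\infty(\R^d)$, the first identity includes the boundary condition. Remark~\ref{size} compares this with the formulation in~\cite{CGSW}.

For $A\in\R^{3\times d}$ we put $|A|_1=\sum_{i,a}|A_{ia}|$, and $E_{ia}$ denotes the matrix with $1$ in position $(i,a)$ and zeros elsewhere. The divergence of a matrix field acts on its rows. We set
\[
\Scal=\{Z\in C_c^\infty(\Omega;\R^{3\times d}):\Div Z=0\},
\]
and note that $\int_\Omega Z\nabla\phi\,dx=0$ for all $Z\in\Scal$ and $\phi\in\Tcal$.

To include unbounded sets we use the finite measure $d\mu=e^{-|x|}dx$ on $\Omega$. The symbols $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ refer to $L^2(\mu)$, with the Euclidean scalar product on matrices. The \textbf{overlap} of a bounded measurable matrix field $U$ is
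\[
D(U)=\max_{(i,a)\neq(j,b)}\norm{U_{ia}U_{jb}}.
\]
Thus $D(U)=0$ if and only if $U(x)$ has at most one nonzero entry for almost every $x$.

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

\textbf{Step 1: Reduction to zero overlap.}
As $\beta$ is not affine, its graph contains three non-collinear points $(r_i,\beta(r_i))$. Hence there are $\alpha_1,\alpha_2,\alpha_3\in\R$ with
\begin{equation}\label{weights}
\sum_{i=1}^3\alpha_i=0,\qquad\sum_{i=1}^3\alpha_ir_i=0,\qquad\sum_{i=1}^3\alpha_i\beta(r_i)=1.
\end{equation}
Let $W$ be the matrix field with rows $\alpha_1w,\alpha_2w,\alpha_3w$. Because~\eqref{weak} is linear in $(v,w)$, we may rescale $w$ and assume $|W|_1\leq\frac12$. It suffices to find $U\in L^\infty(\Omega;\R^{3\times d})$ such that
\begin{equation}\label{goal}
D(U)=0\qquad\text{and}\qquad\int_\Omega(U-W)\nabla\phi\,dx=0\quad\text{for all }\phi\in\Tcal.
\end{equation}
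Indeed, at almost every point at most one of the rows $u_1,u_2,u_3$ of $U$ is then nonzero. Set $v=u_1+u_2+u_3$. Put $\rho=r_i$ where $u_i$ is the only nonzero row, and $\rho=r_1$ elsewhere. For any function $g:(0,\infty)\to\R$ we have $g(\rho)v=\sum_ig(r_i)u_i$ almost everywhere, so
\[
\int_\Omega g(\rho)v\cdot\nabla\phi\,dx=\Bigl(\sum_{i=1}^3\alpha_ig(r_i)\Bigr)\int_\Omega w\cdot\nabla\phi\,dx\qquad\text{for all }\phi\in\Tcal.
\]
By~\eqref{weights}, the choices $g(r)=1$, $g(r)=r$ and $g=\beta$ give~\eqref{weak}.

\medskip
\textbf{Step 2: The perturbation.}
The following lemma, proved in Section~\ref{waves}, says that a field can be perturbed by an amount comparable to its overlap, with almost no change in its pointwise size.

\begin{lemma}\label{perturb}
Let $U:\Omega\to\R^{3\times d}$ be continuous with $|U|_1\leq1$. There are fields $Y_k\in\Scal$, all supported in one compact subset of $\Omega$, such that
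\begin{itemize}
\item[i)] $|U+Y_k|_1\to|U|_1$ uniformly as $k\to\infty$,
\item[ii)] $Y_k\rightharpoonup0$ weakly in $L^2(\mu)$,
\item[iii)] $\norm{Y_k}\geq\frac12D(U)$ for all large $k$.
\end{itemize}
\end{lemma}

\textbf{Step 3: The iteration.}
Starting from $U_0=W$, we choose $Z_n\in\Scal$ and set $U_{n+1}=U_n+Z_n$ so that
\begin{equation}\label{iteration}
|U_{n+1}|_1<1\ \text{ in }\Omega,\qquad
\sum_{m<n}|\langle Z_m,Z_n\rangle|\leq2^{-n},\qquad
\norm{Z_n}\geq\tfrac12D(U_n).
\end{equation}
To do this, apply Lemma~\ref{perturb} to $U_n$ and take $Z_n=Y_k$ with $k$ large. The first condition follows from i), because the continuous function $|U_n|_1$ has a maximum smaller than $1$ on the compact set supporting the $Y_k$. The other two follow from ii) and iii).

\medskip
\textbf{Step 4: Conclusion.}
For $0\leq l<n$, expanding the square of $U_n-U_l=Z_l+\dots+Z_{n-1}$ and using~\eqref{iteration} gives
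\begin{equation}\label{pythagoras}
\Bigl|\,\norm{U_n-U_l}^2-\sum_{m=l}^{n-1}\norm{Z_m}^2\Bigr|\leq2\sum_{m>l}2^{-m}=2^{1-l}.
\end{equation}
Since $\norm{U_n-U_0}^2\leq4\mu(\Omega)$, the case $l=0$ shows that $\sum_m\norm{Z_m}^2<\infty$. This has two consequences. First, $D(U_n)\leq2\norm{Z_n}\to0$. Second, by~\eqref{pythagoras} again, $(U_n)$ is a Cauchy sequence in $L^2(\mu)$, so a subsequence converges almost everywhere to a field $U$ with $|U|_1\leq1$. Dominated convergence now yields $D(U)=0$. It also yields the second condition in~\eqref{goal}, which every $U_n$ satisfies because $U_n-W\in\Scal$.\qed

\begin{remark}\label{size}
In~\cite{CGSW} the boundary condition is expressed as $v\in H(\Omega)$, meaning that $v\in L^2(\Omega)$ and $\int_\Omega v\cdot\nabla\phi\,dx=0$ for all $\phi\in W^{1,2}(\Omega)$. If $\Omega$ has finite measure, this follows from~\eqref{weak}. Otherwise square integrability cannot be required in general. For example, on $\R^3$ the distribution $f=\Div(\arctan(x_1)e_1)$ is not the divergence of any $L^2$ field: for a cutoff $\phi_R=\phi(\cdot/R)$, the integral $\int f\phi_R\,dx$ grows like $R^2$, whereas $\norm{\nabla\phi_R}_{L^2(\R^3)}$ grows like $R^{1/2}$.

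The size of $v$ can, however, be controlled pointwise. Given a continuous $\epsilon:\Omega\to(0,\frac12]$, property i) lets us strengthen the first condition in~\eqref{iteration} to $\bigl||U_{n+1}|_1-|W|_1\bigr|<\epsilon$. Since $|v|=|U|_1$, we obtain $\bigl||v|-|W|_1\bigr|\leq\epsilon$ almost everywhere. If $w\in L^2(\Omega)$, the choice $\epsilon=\frac12e^{-|x|}$ gives the $U_n$ a common majorant in $L^2(\Omega)$, and hence $v\in H(\Omega)$ also in infinite measure. Alternatively, we may first add a large constant vector to $w$ and then take $\epsilon$ to be a small constant. This makes $|v|$ bounded away from zero, as it is in the construction of~\cite{CGSW}.
\end{remark}

\section{Exchange of Mass between Two Entries}\label{waves}

It remains to prove Lemma~\ref{perturb}. If $D(U)=0$ we take $Y_k=0$, so assume $D(U)>0$.

\begin{proof}[Proof of Lemma~\ref{perturb}]
\textbf{Step 1.} Choose entries $p=U_{ia}$ and $q=U_{jb}$, with $(i,a)\neq(j,b)$, such that $\norm{pq}=D(U)$. Choose also a cutoff $\chi\in C_c(\Omega;[0,1])$ with $\norm{\chi pq}>\frac12D(U)$, and define
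\begin{equation}\label{exchange}
V=\chi\,\bigl(p|q|\,E_{ia}-q|p|\,E_{jb}\bigr).
\end{equation}
Adding $tV$ to $U$ replaces $p$ by $p(1+t\chi|q|)$ and $q$ by $q(1-t\chi|p|)$. For $|t|\leq1$ both brackets are nonnegative, so the absolute values of the two new entries still add up to $|p|+|q|$. Therefore
\begin{equation}\label{conserved}
|U+tV|_1=|U|_1\qquad\text{whenever }|t|\leq1.
\end{equation}

\textbf{Step 2.} Pick $c\in\{1,\dots,d\}\setminus\{a,b\}$, so that $Ve_c=0$. This is the only use of the hypothesis $d\geq3$. Let $V_k$ be the standard mollification of $V$ at scale $k^{-1/2}$. As $V$ is continuous with compact support, for large $k$ the $V_k$ are supported in a fixed compact subset of $\Omega$, and
\[
V_k\to V\ \text{ uniformly},\qquad|\nabla V_k|\leq Ck^{1/2},\qquad V_ke_c=0.
\]
For these $k$ set
\[
\Psi_k=\frac{\sin(kx_c)}{k}\,V_k,\qquad Y_k=\partial_c\Psi_k-(\Div\Psi_k)\otimes e_c.
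\]
Then $\Div Y_k=\partial_c\Div\Psi_k-\partial_c\Div\Psi_k=0$, so $Y_k\in\Scal$. Using $V_ke_c=0$ we compute
\[
Y_k=\cos(kx_c)V_k+\frac{\sin(kx_c)}{k}\bigl(\partial_cV_k-(\Div V_k)\otimes e_c\bigr).
\]
The last term is $O(k^{-1/2})$, and hence
\[
Y_k-\cos(kx_c)V\to0\qquad\text{uniformly.}
\]
Now i) follows from~\eqref{conserved} with $t=\cos(kx_c)$, and ii) follows from the Riemann--Lebesgue lemma. The same lemma and the identity $\cos^2\theta=\frac12(1+\cos2\theta)$ give
\[
\lim_{k\to\infty}\norm{Y_k}^2=\tfrac12\norm{V}^2=\norm{\chi pq}^2>\tfrac14D(U)^2,
\]
which proves iii).
\end{proof}

\end{document}
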